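\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{subsection}
\newtheorem{theor}{Theorem}[subsection]
\newtheorem{corol}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}

\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Words and towers of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any homotopy data admitting an orientation, a homotopy class of nanowords has a unique minimal surface. When layers of flat letters are added to the data, it has a unique minimal tower of surfaces. This extends Kuperberg's theorem to all these theories and classifies the one-component diagrams in Kauffman's flat hierarchy.
\end{abstract}
\maketitle

\section{Introduction}

Homotopy of words, introduced by Turaev \cite{tu1}, is a family of theories. A member of the family is given by an alphabet $\alpha$, an involution $\tau$ of $\alpha$ governing the cancellation of letters, and a set $S\subset\alpha^3$ governing the triangle move. One choice of these data describes curves on surfaces and another describes virtual knots \cite{tu2}. In both cases the surface may gain or lose handles, and the basic structural fact is that this freedom can be removed: there is a unique minimal surface. For knots this is Kuperberg's theorem \cite{ku}, proved by 3-dimensional topology. For curves see Kadokami \cite{ka} and the account in \cite{ch}; there one can use the curve shortening of Hass and Scott \cite{hs}. Neither tool is available for general $S$.

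We show that the uniqueness does not depend on these tools. Call the data \emph{oriented} if the elements of $\alpha$ have signs such that $\tau$ reverses the sign and each triple in $S$ has constant sign. There is no other restriction on $S$. A nanoword over oriented data can be drawn as a labeled arc on a surface. We prove that each homotopy class has a minimal drawing, unique up to homeomorphism and moves performed on that surface (Theorem \ref{kuperberg}). It follows that every nanoword is homotopic to a subword of itself having the least possible genus. It also follows that two homotopic nanowords of genus $\leq g$ are related by moves through nanowords of genus $\leq g$ (Corollary \ref{genus}).

This is the case $k=0$ of our main theorem. To any oriented data one can add $k$ layers of letters. A letter of a new layer behaves as a flat crossing towards its own layer and as a virtual crossing towards the lower ones. A word then determines a \emph{tower}
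$$\Sigma_0\longrightarrow\Sigma_1\longrightarrow\cdots\longrightarrow\Sigma_k$$
of surfaces and maps, with a labeled arc on $\Sigma_0$. A tower can be simplified by discarding an unused part of a surface, or by capping a boundary circle which is contractible in the next surface. Each operation may create new opportunities for the other, also at other levels. We prove that the process always ends in the same tower, and that this tower is a complete homotopy invariant (Theorem \ref{main}).

If the bottom layer is flat too, one obtains the \emph{flat hierarchy} of Kauffman. Its classification is one of the problems collected in \cite{fkm}; first invariants were constructed by Manturov \cite{ma1}. Theorems \ref{main} and \ref{cyclic} solve the problem for diagrams with one component, long or closed. For long diagrams we turn the classification into an algorithm (Theorem \ref{algorithm}). Thus the decision problem discussed by Gibson \cite{gi} has a positive solution for an infinite family of non-diagonal data. If the bottom layer consists of classical crossings and $k=1$, our theorem applies to the flat-virtual knots of Manturov and Nikonov \cite{mn}, with the flat triangle move allowed.

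The main step of the proof consists in lifting a sequence of moves to a covering surface. Coverings have been used in a related way by Manturov \cite{ma2} and by Boden and Nagel \cite{bn}. For virtual knots and links, the relation between minimal length and minimal genus is due to Manturov \cite{ma2} and to Boden and Rushworth \cite{br}. Analogues of Kuperberg's theorem have been proved separately for some other theories, such as Legendrian knots \cite{cs} and doodles \cite{bfkk}. Our passage from words to surfaces is modeled on \cite{cks} and \cite{tu2}.

These results fall short of Turaev's principal aim, which is to classify nanowords for diagonal $S$ and every $\tau$. If $\tau$ has a fixed point, then there is no orientation and the method does not apply. In particular, we do not classify free knots.

Section 2 relates words to diagrams on surfaces. Section 3 contains the covering argument. Towers are introduced in Section 4 and classified in Section 5. Section 6 gives the algorithm, and Section 7 deals with cyclic words.

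\section{Words and diagrams}

\subsection{Nanowords and moves}\label{moves}
A \emph{nanoword} over a set $\alpha$ is a finite word in which each letter $A$ occurs exactly twice and has a value $|A|\in\alpha$. Letters may be renamed. A \emph{subword} is obtained by erasing both entries of some letters.

\emph{Homotopy data} consist of $\alpha$, an involution $\tau:\alpha\to\alpha$, and a set $S\subset\alpha^3$. \emph{Homotopy} of nanowords is the equivalence relation generated by the transformations
$$
\begin{array}{lll}
(1)& xAAy\mapsto xy, &\\
(2)& xAByBAz\mapsto xyz &\text{if } |B|=\tau|A|,\\
(3)& xAByACzBCt\mapsto xBAyCAzCBt &\text{if } (|A|,|B|,|C|)\in S.
\end{array}
$$
By \cite[Lemmas 3.2.1 and 3.2.2]{tu1}, the homotopy class is also preserved by
$$
\begin{array}{lll}
(2')& xAByABz\mapsto xyz &\text{if } |B|=\tau|A| \text{ and}\\
&&\quad (e,|B|,|B|)\in S \text{ for some } e,\\
(3a)& xAByCAzBCt\mapsto xBAyACzCBt &\text{if } (|A|,\tau|B|,|C|)\in S,\\
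(3b)& xAByCAzCBt\mapsto xBAyACzBCt &\text{if } (\tau|A|,\tau|B|,|C|)\in S,\\
(3c)& xAByACzCBt\mapsto xBAyCAzBCt &\text{if } (|A|,\tau|B|,\tau|C|)\in S.
\end{array}
$$
(The second of these lemmas assumes the existence of $e$ for all elements of $\alpha$, but its proof uses it only for $|B|$.) By a \emph{move} we mean one of these seven transformations or its inverse.

\subsection{Oriented data}\label{oriented}
An \emph{orientation} of the data is a map $\eps:\alpha\to\{+,-\}$ such that $\eps\tau=-\eps$ and $\eps(a)=\eps(b)=\eps(c)$ for all $(a,b,c)\in S$. We call $\eps(|A|)$ the \emph{sign} of the letter $A$. From now on all data are oriented.

If $S$ is the diagonal of $\alpha^3$, then an orientation exists exactly when $\tau$ has no fixed points. The simplest case, $\alpha=\{+,-\}$, will be called the \emph{flat data}. The \emph{knot data} of \cite{tu2} have the alphabet $\{a_+,a_-,b_+,b_-\}$ and are oriented by $\eps(a_\pm)=+$, $\eps(b_\pm)=-$. In general one may prescribe the positive and the negative triples in $S$ at will.

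\subsection{Diagrams}\label{diagrams}
Until Section 7, a \emph{surface} is a compact connected oriented surface with two distinct marked boundary points, the \emph{entrance} and the \emph{exit}. Maps, homotopies, and isotopies respect these points. Embeddings and homeomorphisms also preserve orientation. Fundamental groups are based at the entrance. A boundary circle without marked points is \emph{unmarked}. Surfaces are aspherical, so homotopy classes of maps between them correspond to homomorphisms of their fundamental groupoids on the marked points.

A \emph{diagram} on a surface $\Sigma$ is a generically immersed arc from the entrance to the exit whose double points are labeled by elements of $\alpha$. A label must have sign $+$ exactly when the first and the second branch, in this order, cross positively. Listing the double points along a diagram $D$ gives a nanoword $w(D)$.

Conversely, mark the entries of a nanoword $w$ on an interval and glue the two entries of each letter. This gives a graph $G(w)$. The signs determine a cyclic order of the half-edges at each vertex, and hence a thickening $R(w)$ of $G(w)$. The surface $R(w)$ carries a diagram with word $w$, and it is a regular neighborhood of every diagram with this word. The \emph{genus} of $w$ is the genus of $R(w)$.

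A \emph{local move} on a diagram creates or removes a monogon or a bigon, or flips a triangle. It takes place in a disc which meets the diagram only in the strands concerned, and it is required to change $w(D)$ by a move of Sect.\ \ref{moves}. Two diagrams on $\Sigma$ are \emph{equivalent} if they are related by isotopies and local moves. Equivalent diagrams have homotopic words.

The sign conditions in Sect.\ \ref{moves} are exactly those seen in an oriented disc. A monogon may have either sign, and the corners of a bigon have opposite signs. Three lines whose directions increase within an angle less than $\pi$ give the move (3) with three signs $+$; their mirror image gives three signs $-$. Reversing the second, the first, or the third line gives $(3a)$, $(3b)$, or $(3c)$. These pictures exhaust the triangles with ordered and oriented sides. We shall use two consequences.

\smallskip
(a) Let $w$ be the left-hand side of one of the seven transformations. Then the edges of $G(w)$ between the displayed consecutive letters form a cycle parallel to an unmarked boundary circle of $R(w)$. After a disc is glued to this circle, the transformation is realized by a local move.

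(b) For the flat data every monogon, bigon, and triangle admits a local move. Hence two diagrams on $\Sigma$ are equivalent if and only if they are homotopic as arcs.

\section{Supports}

We show that a diagram, or a map to a surface, occupies a well-defined part of that surface.

\subsection{Subsurfaces}
A \emph{subsurface} of $\Sigma$ is a surface $F$ embedded in $\Sigma$. Thus $F$ is connected and contains both marked points. After an isotopy, it meets $\partial\Sigma$ only in two short arcs around them. We call $F$ \emph{essential} if no component of $\Sigma-F$ is an open disc. Then $\pi_1(F)\to\pi_1(\Sigma)$ is injective. Any subsurface becomes essential when the complementary open discs are added to it, and this does not change the image of its fundamental group. An essential subsurface of an essential subsurface is essential.

An essential subsurface is \emph{full} if $\pi_1(F)=\pi_1(\Sigma)$. Put
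$$c(\Sigma)=\operatorname{genus}(\Sigma)-\chi(\Sigma).$$

\begin{lemma}\label{complexity}
Let $F\subset\Sigma$ be essential. If $F$ is full, then the inclusion is isotopic to a homeomorphism. Otherwise $c(F)<c(\Sigma)$.
\end{lemma}
\begin{proof}
Cut $\Sigma$ along the frontier of $F$. Gluing a complementary piece $P$ back to $F$ changes the Euler characteristic by $\chi(P)-a$, where $a$ is the number of frontier arcs on $P$. Since $F$ is essential, this change is $\leq0$. It vanishes only for a disc with $a=1$ or an annulus with $a=0$. Gluing never lowers the genus, and an annulus attached along both circles raises it. Hence $c(F)\leq c(\Sigma)$, with equality exactly when all the pieces are collars. In that case $F$ is full and the inclusion is isotopic to a homeomorphism. Conversely, if $F$ is full, then $F$ and $\Sigma$ have the same homology and intersection form, so that $c(F)=c(\Sigma)$.
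\end{proof}

\subsection{Lifting diagrams}
Let $p:\hat\Sigma\to\Sigma$ be a covering, possibly infinite, with a chosen point over the entrance. A diagram $D$ on $\Sigma$ lifts to a generic arc $\hat D$ starting at this point. The double points of $\hat D$ correspond to those double points of $D$ whose two branches lift to the same sheet. They inherit their labels. Thus $w(\hat D)$ is a subword of $w(D)$.

\begin{lemma}\label{lifting}
The lifts of two equivalent diagrams have the same endpoints and are related by isotopies and local moves in a compact part of $\hat\Sigma$.
\end{lemma}
\begin{proof}
An isotopy lifts to an isotopy. Consider a local move in a disc $\Delta$. Each of its one, two, or three strands lifts to a component of $p^{-1}(\Delta)$, and no other part of $\hat D$ enters $p^{-1}(\Delta)$. If all strands lift to the same component, then we see there the same picture with the same labels and the same order of strands. This is a local move. Otherwise each component contains at most one strand, or two of the three strands of a triangle. The lifted deformation is then an isotopy.
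\end{proof}

\subsection{The support of an object}
An \emph{object} on $\Sigma$ is either an equivalence class of diagrams on $\Sigma$ or a homotopy class of maps $X\to\Sigma$, where $X$ is a fixed surface. Embeddings of surfaces send objects to objects. An object \emph{fills} $\Sigma$ if every essential subsurface containing a representative of it is full.

A \emph{support} of an object $o$ on $\Sigma$ is a pair $(F,o_F)$, where $F\subset\Sigma$ is essential and $o_F$ is an object on $F$ which fills $F$ and is sent to $o$ by the inclusion.

\begin{lemma}\label{support}
Every object $o$ has a support. For two supports $(F,o_F)$ and $(F',o_{F'})$ there is a homeomorphism $h:F\to F'$ which sends $o_F$ to $o_{F'}$ and is homotopic in $\Sigma$ to the inclusion of $F$. If $o$ is represented by a diagram $D$, then $o_F$ is represented by a diagram whose word is a subword of $w(D)$.
\end{lemma}
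\begin{proof}
Among the essential subsurfaces containing a representative of $o$, take one with the least value of $c$. By Lemma \ref{complexity} it gives a support.

Consider two supports, and the subgroups $H=\pi_1(F)$ and $H'=\pi_1(F')$ of $\pi_1(\Sigma)$. Choose representatives $r$ of $o_F$ and $r'$ of $o_{F'}$, and a deformation from $r$ to $r'$ in $\Sigma$. Let $p:\hat\Sigma\to\Sigma$ be the covering corresponding to $H$. The surface $F$ lifts homeomorphically, and we regard $F$ and $r$ as lying in $\hat\Sigma$. The deformation lifts to a deformation from $r$ to a lift $\hat r'$ of $r'$. For maps this is the homotopy lifting property, and for diagrams it is Lemma \ref{lifting}.

Choose a compact connected surface $E\subset p^{-1}(F')$ containing $\hat r'$. Then choose a compact connected surface $F^+\subset\hat\Sigma$ containing $F$, $E$, and the lifted deformation. After adding the complementary open discs to $F^+$, we have
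$$H=\pi_1(F)\subset\pi_1(F^+)\subset\pi_1(\hat\Sigma)=H.$$
Thus $F$ is full in $F^+$. By Lemma \ref{complexity}, the object represented by $r$ fills $F^+$. This object is also represented by $\hat r'$, which lies in $E$. Therefore $E$ becomes full when its complementary open discs in $F^+$ are added. In other words, the loops in $E$ generate $H$. These loops project into $F'$, so that $H\subset H'$. By symmetry, $H=H'$.

It follows that $F'$ too lifts homeomorphically to $\hat\Sigma$. This lift contains $\hat r'$ and so has the same two marked points as $F$. Enlarge $F^+$ to contain it. Now $F$ and $F'$ are both full in $F^+$, and $o_F$, $o_{F'}$ have the same image there. Lemma \ref{complexity} gives homeomorphisms $F\to F^+\leftarrow F'$ isotopic to the inclusions. Let $h:F\to F'$ be the resulting homeomorphism. It sends $o_F$ to $o_{F'}$, and projecting the isotopies to $\Sigma$ gives the required homotopy.

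For the last claim, lift a deformation from $r$ to $D$ and choose $F^+$ to contain it. The homeomorphism $F^+\to F$ carries $\hat D$ to a representative of $o_F$.
\end{proof}

\section{Towers}

\subsection{Adding layers}\label{layers}
Fix oriented data $(\alpha,\tau,S)$ and an integer $k\geq0$. Put
$$\alpha^{(k)}=\alpha\amalg\bigl(\{1,\dots,k\}\times\{+,-\}\bigr).$$
The elements of $\alpha$ have \emph{level} $0$. The element $(j,\pm)$ has level $j$ and sign $\pm$, and $\tau(j,\pm)=(j,\mp)$. Let $S^{(k)}$ consist of $S$ and of all triples of constant sign whose greatest level is positive and is attained at least twice. These are again oriented data, and for $k=0$ they are the original ones.

By Sect.\ \ref{diagrams}, the moves for $S^{(k)}$ include all monogon and bigon moves at a level $j>0$. They also include all triangle moves with two corners of level $j>0$ and a third corner of level $\leq j$. The remaining moves involve only letters of level $0$ and are moves for $S$.

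\subsection{Towers and embeddings}
A \emph{tower} $T$ consists of surfaces $\Sigma_0,\dots,\Sigma_k$ and an object $o_j$ on each $\Sigma_j$. The object $o_0$ is an equivalence class of diagrams over $\alpha$. For $j\geq1$, the object $o_j$ is the homotopy class of a map $f_j:\Sigma_{j-1}\to\Sigma_j$.

An \emph{embedding} of towers $T\to T'$ is a family of embeddings $\iota_j:\Sigma_j\to\Sigma'_j$ such that $\iota_0$ sends $o_0$ to $o'_0$ and $\iota_jf_j$ is homotopic to $f'_j\iota_{j-1}$ for $j\geq1$. It is \emph{essential} if all the subsurfaces $\iota_j(\Sigma_j)$ are essential. It is an \emph{isomorphism} if all $\iota_j$ are homeomorphisms. The equivalence relation generated by embeddings is called \emph{stable equivalence}.

A nanoword $w$ over $\alpha^{(k)}$ determines a tower $T(w)$. Let $w_j$ be the subword formed by the letters of level $\leq j$. Set $\Sigma_j=R(w_j)$, and let $o_0$ be the class of the diagram of $w_0$. The map $f_j$ is the retraction of $R(w_{j-1})$ onto $G(w_{j-1})$, followed by the quotient map $G(w_{j-1})\to G(w_j)$.

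\subsection{Reading a tower}
Let $u$ be a nanoword whose letters have levels $<j$. A map $\phi:G(u)\to\Sigma_j$ is \emph{regular} if it traces a generic arc and sends each 4-valent vertex to a double point of the same sign. Every homotopy class contains regular maps. Give the other double points of the arc the level $j$ and their geometric signs. We obtain a nanoword $v$ with levels $\leq j$, together with an embedding $G(v)\subset\Sigma_j$.

We define the \emph{readings} of a pair $(u,\phi:G(u)\to\Sigma_j)$ by descending induction on $j$. Replace $\phi$ by a homotopic regular map and form $v$ as above. If $j=k$, then $v$ is a reading. If $j<k$, take a reading of $(v,f_{j+1}|_{G(v)})$. A \emph{reading of the tower} is a reading of $(w(D),f_1|_D)$, where $D$ represents $o_0$. For $k=0$ it is simply $w(D)$.

\begin{lemma}\label{reading}
All readings of a tower are homotopic nanowords over $\alpha^{(k)}$.
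\end{lemma}
\begin{proof}
We first prove the following assertion.

\smallskip
$(\ast)$ Suppose that two diagrams on $\Sigma_{j-1}$, with words $u,u'$ of levels $<j$, differ by a local move for $S^{(k)}$. Then $(u,f_j|_{G(u)})$ and $(u',f_j|_{G(u')})$ have readings which differ by a move.
\smallskip

Let $\Delta$ be the disc of the move. The space $Y=G(u)\cup\Delta=G(u')\cup\Delta$ is a graph in which one vertex has been replaced by a disc. Deform $f_j|_Y$ so that it embeds $\Delta$ preserving orientation, is regular on the rest of $Y$, and keeps this rest away from the image of $\Delta$. Its restrictions to $G(u)$ and $G(u')$ are regular. They give two diagrams on $\Sigma_j$ which differ by the same local move. Repeating the construction up to level $k$ proves $(\ast)$.

We now show by descending induction on $j$ that all readings of a pair $(u,\phi:G(u)\to\Sigma_j)$ are homotopic. Let $\phi_0,\phi_1$ be regular maps homotopic to $\phi$, and choose a homotopy between them. By general position, the images of distinct vertices of $G(u)$ stay distinct. At each 4-valent vertex, $\phi_0$ and $\phi_1$ give the half-edges the same cyclic order. We may therefore assume that the homotopy carries a small cross around each such vertex by an isotopy. Make the homotopy generic on the remaining parts of the edges.

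The old double points, that is the images of the vertices, persist and remain transversal. So the homotopy decomposes into isotopies, monogon and bigon moves with new corners only, and triangle moves with at most one old corner. New double points have level $j$ and old ones have smaller levels. By Sect.\ \ref{layers}, all these steps are local moves for $S^{(k)}$. For $j=k$ we are done. For $j<k$, apply $(\ast)$ and the induction hypothesis at each step.

Finally, $(\ast)$ with $j=1$ shows that the choice of the diagram representing $o_0$ does not matter. For $k=0$ this is clear directly.
\end{proof}

\begin{theor}\label{stable}
The map $w\mapsto T(w)$ induces a bijection from homotopy classes of nanowords over $\alpha^{(k)}$ to stable equivalence classes of towers. Its inverse is given by reading.
\end{theor}
\begin{proof}
If $T$ embeds in $T'$, then a reading of $T$ is a reading of $T'$. By Lemma \ref{reading}, reading defines a map from stable equivalence classes to homotopy classes. The word $w$ is a reading of $T(w)$. Conversely, if $w$ is a reading of $T$, then regular neighborhoods of the graphs $G(w_j)\subset\Sigma_j$ give an embedding $T(w)\to T$. It remains to show that the two sides $w,w'$ of a move are readings of a common tower.

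Let $w$ be the left-hand side and let $m$ be the greatest level of a letter involved in the move. For $j<m$ we have $w_j=w'_j$. Indeed, only a triangle can involve a letter of level $<m$, and it involves at most one. For $j\geq m$, the move takes $w_j$ to $w'_j$. For these $j$, glue a disc to $R(w_j)$ as in Sect.\ \ref{diagrams}(a). The maps of $T(w)$ carry the cycle of the move at one level onto the cycle at the next level, so they extend over the discs. We obtain a tower $T$, of which $w$ is a reading.

To read $w'$, perform the local move at all levels $j\geq m$. If $m=0$, this does not change $o_0$. If $m>0$, it replaces the map $G(w_{m-1})\to\Sigma_m$ by a homotopic regular map. For $j>m$, the natural map $G(w'_{j-1})\to G(w'_j)\subset\Sigma_j$ is regular. It is homotopic to the restriction of $f_j$, since the two may be taken to agree outside the disc of the move and to send the part inside it into the next such disc. Thus $w'$ is a reading of $T$.
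\end{proof}

\section{Minimal towers}

\subsection{Reductions}\label{reductions}
We define two operations on towers, called \emph{reductions}.

\emph{Shrinking} at level $j$ applies when $o_j$ does not fill $\Sigma_j$. It replaces $(\Sigma_j,o_j)$ by a support $(F,o_F)$ and, if $j<k$, restricts $f_{j+1}$ to $F$. By Lemma \ref{support}, the result does not depend on the support, up to isomorphism.

\emph{Capping} at level $j$ glues a disc to an unmarked boundary circle $C$ of $\Sigma_j$. For $j=k$ it applies to every such circle. For $j<k$ it applies when the loop $f_{j+1}(C)$ is contractible in $\Sigma_{j+1}$, and then $f_{j+1}$ is extended over the disc. The extension is unique up to homotopy.

A shrinking of $T$ embeds essentially in $T$, and $T$ embeds in each of its cappings. So reductions preserve the stable equivalence class. By Lemma \ref{complexity}, they lower $\sum_jc(\Sigma_j)$, which is bounded from below. Hence every sequence of reductions is finite. A tower admitting no reduction is \emph{minimal}.

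Denote by $T^\downarrow$ the tower obtained from $T$ by shrinking, where possible, at the levels $0,1,\dots,k$ in this order.

\begin{lemma}\label{embedding}
If $T\to T'$ is an essential embedding, then $T^\downarrow$ and $(T')^\downarrow$ are isomorphic. If $T\to T'$ is any embedding, then $T$ and $T'$ can be reduced to isomorphic towers.
\end{lemma}
\begin{proof}
Suppose that the embedding is essential and is a homeomorphism at all levels $<j$. Identify the two towers at these levels. Then $\iota_j$ sends $o_j$ to $o'_j$. Since $\iota_j(\Sigma_j)$ is essential, $\iota_j$ sends a support of $o_j$ to a support of $o'_j$. Use these two supports for shrinking. The embedding remains essential and becomes a homeomorphism at level $j$. Induction on $j$ gives the first claim.

For the second claim it suffices to make the embedding essential by capping $T$. We proceed from level $k$ down to level $0$. Suppose that the embedding is essential at all levels $>j$. Let $C$ be a boundary circle of $\Sigma_j$ such that $\iota_j(C)$ bounds an open disc component of $\Sigma'_j-\iota_j(\Sigma_j)$. If $j<k$, then the loop
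$$\iota_{j+1}f_{j+1}(C)\simeq f'_{j+1}\iota_j(C)$$
is contractible in $\Sigma'_{j+1}$. As $\iota_{j+1}$ is injective on $\pi_1$, the loop $f_{j+1}(C)$ is contractible in $\Sigma_{j+1}$. So in all cases $C$ can be capped. Extend $\iota_j$ over the new disc. We still have an embedding of towers, because the fundamental groupoid of the old surface maps onto that of the capped one. After all such circles are capped, the embedding is essential at level $j$.
\end{proof}

\subsection{Classification}

\begin{theor}\label{main}
Let $(\alpha,\tau,S)$ be any oriented homotopy data and let $k\geq0$. For a nanoword $w$ over $\alpha^{(k)}$, all maximal sequences of reductions of $T(w)$ end in the same minimal tower $M(w)$, up to isomorphism. The map $w\mapsto M(w)$ is a bijection from homotopy classes of nanowords over $\alpha^{(k)}$ to isomorphism classes of minimal towers.
\end{theor}
\begin{proof}
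Let $T_1,T_2$ be obtained from a tower $T$ by one reduction each. We claim that they can be reduced to isomorphic towers. If both reductions are cappings of different circles, then each remains possible after the other, and the two orders give the same result. If both are shrinkings, then $T_1^\downarrow\cong T^\downarrow\cong T_2^\downarrow$ by the first claim of Lemma \ref{embedding}. If $T_1$ is a shrinking and $T_2$ is a capping, then $T_1$ embeds in $T_2$ through $T$, and the second claim of that lemma applies.

Newman's lemma \cite{ne} states that a terminating reduction system with this property has unique terminal forms. Thus each tower reduces to a unique minimal tower. By Lemma \ref{embedding}, two towers related by an embedding reduce to the same one. Since reductions preserve the stable equivalence class, each class contains exactly one minimal tower up to isomorphism. Now apply Theorem \ref{stable}.
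\end{proof}

\subsection{Minimal surfaces}
For $k=0$ a tower is a single surface with a diagram, and Theorem \ref{main} takes the following form.

\begin{theor}\label{kuperberg}
For any oriented homotopy data, every homotopy class of nanowords is represented by a diagram which fills a surface without unmarked boundary circles. Given two such representatives, there is a homeomorphism of their surfaces taking the first diagram to one equivalent to the second.
\end{theor}

We call this surface the \emph{minimal surface} of the class.

\begin{corol}\label{genus}
For any oriented homotopy data:

{\rm(i)} every nanoword has a homotopic subword which can be drawn on the minimal surface, and which has the least genus in the homotopy class;

{\rm(ii)} the shortest nanowords in a homotopy class have the least genus in that class;

{\rm(iii)} two homotopic nanowords of genus $\leq g$ are related by a sequence of moves through nanowords of genus $\leq g$.
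\end{corol}
\begin{proof}
Reductions do not raise the genus of the surface. So the genus of the minimal surface is at most that of any word in the class. Reduce $T(w)$, choosing at each shrinking the diagram provided by the last claim of Lemma \ref{support}. We end with a diagram on the minimal surface whose word is a subword of $w$ homotopic to $w$. This proves (i). If $w$ is shortest, then this subword is $w$ itself, which proves (ii).

During the reduction of a word of genus $\leq g$, the diagram is changed only by equivalences on surfaces of genus $\leq g$. The same is true of the final comparison in Theorem \ref{kuperberg}. The word of a diagram on such a surface has genus $\leq g$. This proves (iii).
\end{proof}

\subsection{Example}
Start from the flat data and take $k=1$. Let $w=ABAB$, where $A$ has level $0$, $B$ has level $1$, and their signs are opposite. The subwords $AA$ and $BB$ are contractible. By $(2')$, so is the flat word obtained from $w$ by forgetting the levels.

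The surface $\Sigma_0=R(AA)$ is an annulus with both marked points on one circle. The diagram fills it, since its only double point closes a non-contractible loop (see Lemma \ref{criterion} below). The surface $\Sigma_1=R(ABAB)$ is a pair of pants whose only unmarked circle runs along the bigon. Capping gives an annulus with one marked point on each circle. Now $f_1$ induces an isomorphism of fundamental groups. Hence $f_1$ fills $\Sigma_1$, and the unmarked circle of $\Sigma_0$ cannot be capped. Thus $M(w)$ consists of two annuli. The minimal tower of the empty word consists of two discs, so $w$ is not contractible.

\section{The flat hierarchy}

In this section the bottom layer is given by the flat data. Thus the letters have signs and levels $0,\dots,k$, and a triangle move requires its greatest level to be attained at least twice. By Sect.\ \ref{diagrams}(b), the object $o_0$ is the homotopy class of a path $f_0:\Sigma_{-1}\to\Sigma_0$, where $\Sigma_{-1}=[0,1]$. All the objects of a tower are therefore homotopy classes of maps.

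\subsection{Computing supports}
Let $\Pi(\Sigma)$ be the fundamental groupoid of $\Sigma$ on the two marked points. It is free of finite rank. In particular, equality of its elements and membership in finitely generated subgroupoids are decidable.

Let $v=(v_1,\dots,v_m)$ be a non-empty list of elements of $\Pi(\Sigma)$ leading from the entrance to the exit. Take a short boundary interval around each marked point and choose $m$ points on it, numbered along the boundary orientation. We identify each interval with its marked point when speaking of $\Pi(\Sigma)$. A \emph{drawing} of $v$ is a generic system of $m$ arcs, the $i$-th of which joins the two $i$-th points and represents $v_i$.

Consider a double point of a drawing together with an ordering of its branches. Let the branches lie on the arcs numbered $i$ and $i'$. Follow the $i$-th arc from its start to the first branch, and return from the second branch to the start of the $i'$-th arc. This gives $g\in\pi_1(\Sigma)$, and hence a triple $(i,i',g)$. Let $E(v)$ be the set of triples which occur an odd number of times. It is a mod $2$ form of the classical intersection pairing of loops, cf.\ \cite{tu0}.

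The finite set $E(v)$ does not depend on the drawing. Indeed, a monogon contributes $(i,i,1)$ twice, the two corners of a bigon contribute the same triples, and a triangle move preserves all triples. So $E(v)$ is computable from $v$ and is natural under homeomorphisms. Let $H(v)\subset\Pi(\Sigma)$ be the subgroupoid generated by $v_1,\dots,v_m$ and by the loops $g$ appearing in $E(v)$.

\begin{lemma}\label{criterion}
Let $v$ generate the image of the groupoid homomorphism induced by $f_j:\Sigma_{j-1}\to\Sigma_j$. Then one can construct a support $F$ of $f_j$, and $\Pi(F)=H(v)$. In particular, $f_j$ fills $\Sigma_j$ if and only if $H(v)=\Pi(\Sigma_j)$.
\end{lemma}
\begin{proof}
If an essential subsurface $F'$ contains a representative of $f_j$, then $v$ has a drawing in $F'$. Hence $H(v)\subset\Pi(F')$.

Call a drawing \emph{tight} if no triple occurs twice. Tight drawings exist. To see this, give $\Sigma_j$ a hyperbolic metric with strictly convex boundary and take geodesic arcs. The occurrences of $(i,i',g)$ correspond to the intersection points of two distinct lifts $\tilde v_i$ and $g\tilde v_{i'}$ in the universal covering. These are chords with distinct endpoints in a convex part of the hyperbolic plane. They meet at most once, and transversally. A small perturbation removing multiple points gives a tight drawing. Since tightness can be checked, a tight drawing can be found by enumeration.

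Let $F$ be a regular neighborhood of the union of a tight drawing and the two intervals, with the complementary open discs added. The groupoid $\Pi(F)$ is generated by the arcs and by the loops attached to their double points. Thus $\Pi(F)=H(v)$. As $F$ is essential and $\Pi(F)$ contains the image of $f_j$, the map $f_j$ is homotopic to a map into $F$. By the first paragraph, this map fills $F$.
\end{proof}

\subsection{The algorithm}

\begin{theor}\label{algorithm}
There is an algorithm which, given $k$ and two nanowords in the flat hierarchy with levels $0,\dots,k$, computes their minimal towers and decides whether they are homotopic.
\end{theor}
\begin{proof}
We record surfaces by triangulations and maps by homomorphisms of groupoids. Whether a circle can be capped is an instance of the word problem in a free group. Whether a level can be shrunk, and the result of shrinking it, are given by Lemma \ref{criterion}. So $M(w)$ can be computed. By Theorem \ref{main}, it remains to decide whether two minimal towers $T,T'$ are isomorphic.

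We list, level by level, all isomorphisms between the parts of $T,T'$ of levels $\leq j$, recording homeomorphisms by their action on groupoids. Start with the identity $h_{-1}$ of $[0,1]$. Suppose that $h_{j-1}$ has been chosen. Take a finite list $u$ of paths from the entrance to the exit generating $\Pi(\Sigma_{j-1})$, and put
$$v=f_j(u),\qquad v'=f'_jh_{j-1}(u).$$
We need the homeomorphisms $h_j:\Sigma_j\to\Sigma'_j$ with $h_j(v)=v'$. Such a homeomorphism induces a bijection $E(v)\to E(v')$. Since $T$ is minimal, $H(v)=\Pi(\Sigma_j)$. Hence this bijection and the equality $h_j(v)=v'$ determine the action of $h_j$ on $\Pi(\Sigma_j)$.

There are finitely many bijections to try. For each of them, express a free basis of $\Pi(\Sigma_j)$ in the generators of $H(v)$, and test whether the prescribed values define an isomorphism $\Pi(\Sigma_j)\to\Pi(\Sigma'_j)$. By the Dehn--Nielsen theorem for surfaces with boundary (see \cite[Section 5.7]{zvc}), an isomorphism is induced by a homeomorphism exactly when it preserves the oriented boundary. This means that it matches the boundary paths between consecutive marked points, and matches the unmarked circles up to conjugacy. These conditions are decidable. So we obtain a finite list at each level, and $T\cong T'$ if and only if the list at level $k$ is non-empty.
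\end{proof}

\section{Cyclic words}

\subsection{Shifts}
Let $(\alpha,\tau,S)$ be oriented data, and let $\nu$ be an involution of $\alpha$ which commutes with $\tau$ and reverses signs. Extend it to $\alpha^{(k)}$ by $\nu(j,\pm)=(j,\mp)$. As in \cite{tu2}, the \emph{shift} replaces $AxAy$ by $xA'yA'$, where $|A'|=\nu|A|$. Homotopy and shifts generate \emph{cyclic homotopy}.

Kauffman's hierarchy is stated in \cite{fkm} for closed plane curves with ordered labels at the crossings. A strand with two equal labels may pass over a crossing with a smaller label. As for flat virtual knots, we also allow the triangle move with three equal labels. With labels $0,\dots,k+1$, the crossings labeled $k+1$ obey the detour move and are simply virtual crossings. So the one-component diagrams, up to these moves, are the cyclic homotopy classes of words in the flat hierarchy with levels $0,\dots,k$.

\subsection{Closed towers}
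\emph{Closed towers} are defined like towers, with three changes. First, surfaces have no marked points and may have empty boundary. Second, a diagram is a generic loop. Each ordering of the branches at a double point has a label of the appropriate sign, and the two labels are exchanged by $\nu$. A local move is allowed if it gives a move of words for some base point outside its disc. Third, a map between surfaces is remembered only through the conjugacy class of the induced homomorphism of fundamental groups. Equivalently, we take the homotopy class of its restriction to a 1-skeleton.

Reductions and minimality are defined as in Sect.\ \ref{reductions}, all boundary circles now being unmarked. The graph $G(w)$ is obtained from a circle instead of an interval.

\begin{theor}\label{cyclic}
Cyclic homotopy classes of nanowords over $\alpha^{(k)}$ correspond bijectively to isomorphism classes of minimal closed towers. The minimal tower of a word is reached by any maximal sequence of reductions. The statements of Corollary \ref{genus} hold for cyclic homotopy.
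\end{theor}
\begin{proof}
Lemma \ref{complexity} holds as before. Note that the only essential subsurface of a sphere is the sphere itself. In particular, Lemma \ref{support} is trivial if $\Sigma$ is a sphere.

For any other $\Sigma$, the proof of Lemma \ref{support} needs a substitute for the entrance. Choose a point in the source of the object, that is in the circle or in the 1-skeleton, and follow it along the deformation from $r$ to $r'$. Use its track to regard $\pi_1(F)$ and $\pi_1(F')$ as subgroups $H,H'$ of one group. In the covering corresponding to $H$, the representative $r$ lifts together with $F$, and so the entire deformation lifts. In particular, loops lift to loops, and Lemma \ref{lifting} applies to them. The same argument now gives $H\subset H'$. The reversed deformation has the reversed track and gives $H'\subset H$. The rest of the proof is unchanged. A homomorphism obtained by pushing a 1-skeleton into an essential subsurface kills the boundaries of the 2-cells, because this subsurface is $\pi_1$-injective. Thus shrinking is well defined.

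A reading uses only the restrictions of the maps $f_j$ to graphs, and these are well defined up to homotopy. Moving the base point of the loop changes the word by shifts. Hence the proofs of Lemma \ref{reading} and Theorem \ref{stable} apply with cyclic homotopy in place of homotopy. The proofs in Section 5 use only these results and the action of maps on fundamental groups, so they apply as well.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bfkk} A. Bartholomew, R. Fenn, N. Kamada, S. Kamada, \emph{Doodles on surfaces}, J. Knot Theory Ramifications 27 (2018), 1850071.

\bibitem{bn} H. Boden, M. Nagel, \emph{Concordance group of virtual knots}, Proc. Amer. Math. Soc. 145 (2017), 5451--5461.

\bibitem{br} H. Boden, W. Rushworth, \emph{Minimal crossing number implies minimal supporting genus}, Bull. London Math. Soc. 53 (2021), 1174--1184.

\bibitem{cks} J. S. Carter, S. Kamada, M. Saito, \emph{Stable equivalence of knots on surfaces and virtual knot cobordisms}, J. Knot Theory Ramifications 11 (2002), 311--322.

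\bibitem{ch} J. Chen, \emph{FlatKnotInfo: the first 1.24 million flat knots}, arXiv:2410.00216.

\bibitem{cs} V. Chernov, R. Sadykov, \emph{Virtual Legendrian isotopy}, Fund. Math. 234 (2016), 127--137.

\bibitem{fkm} R. Fenn, L. H. Kauffman, V. O. Manturov, \emph{Virtual knot theory---unsolved problems}, Fund. Math. 188 (2005), 293--323. Expanded version, with D. P. Ilyutko, arXiv:1409.2823.

\bibitem{gi} A. Gibson, \emph{Factorization of homotopies of nanophrases}, arXiv:0910.5281.

\bibitem{hs} J. Hass, P. Scott, \emph{Shortening curves on surfaces}, Topology 33 (1994), 25--43.

\bibitem{ka} T. Kadokami, \emph{Detecting non-triviality of virtual links}, J. Knot Theory Ramifications 12 (2003), 781--803.

\bibitem{ku} G. Kuperberg, \emph{What is a virtual link?}, Algebr. Geom. Topol. 3 (2003), 587--591.

\bibitem{ma1} V. O. Manturov, \emph{Flat hierarchy}, Fund. Math. 188 (2005), 147--154.

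\bibitem{ma2} V. O. Manturov, \emph{Parity and projection from virtual knots to classical knots}, J. Knot Theory Ramifications 22 (2013), 1350044.

\bibitem{mn} V. O. Manturov, I. M. Nikonov, \emph{Maps from knots in the cylinder to flat-virtual knots}, preprint, 2022.

\bibitem{ne} M. H. A. Newman, \emph{On theories with a combinatorial definition of ``equivalence''}, Ann. of Math. 43 (1942), 223--243.

\bibitem{tu0} V. Turaev, \emph{Intersections of loops in two-dimensional manifolds}, Mat. Sb. 106 (1978), 566--588.

\bibitem{tu1} V. Turaev, \emph{Topology of words}, arXiv:math/0503683.

\bibitem{tu2} V. Turaev, \emph{Knots and words}, arXiv:math/0506390.

\bibitem{zvc} H. Zieschang, E. Vogt, H.-D. Coldewey, \emph{Surfaces and planar discontinuous groups}, Lecture Notes in Math. 835, Springer, 1980.

\end{thebibliography}

\end{document}
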